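\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\pad}{p_{\mathrm{ad}}}
\newcommand{\plow}{p_{\mathrm{low}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title[Phase transitions in interacting urns]{Sharp and re-entrant phase transitions for domination in interacting urns with power reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $d\ge2$ interacting urns with reinforcement $W(n)=n^\alpha$, $\alpha>1$. For two urns, Xia proved that almost sure domination has a sharp threshold in the interaction parameter $p$. We determine the possible limits for every $d$ and every $p$, critical values included, from one analytic function that does not depend on $d$. For $\alpha\le2$ the threshold is sharp for any number of urns, and domination is almost sure at the threshold exactly when $d$ is even. For two urns and $\alpha\ge3$, domination is not almost sure at the threshold. For every $d\ge3$ there are exponents with no sharp threshold: increasing $p$ can destroy almost sure domination. For each fixed $\alpha\ge3$, the number of transitions grows at least like a power of $d$.
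\end{abstract}
\maketitle

\section{Background and motivation}

In a reinforced urn, each draw makes its own color more likely in the future; see \cite{Pem07} for a survey. If a color represented by $n$ balls has weight $n^\alpha$ with $\alpha>1$, a single urn eventually draws only one color. Several such urns may settle on different colors. In the model of Launay \cite{Lau}, each urn consults the pooled contents of all urns with probability $p$, and one asks for which $p$ a single color almost surely takes over the whole system.

Under linear reinforcement any positive interaction synchronizes the urns \cite{DLM}. Under exponential reinforcement there is a threshold at $p=1/2$ \cite{Lau}; see also \cite{LL}. Limits consisting of two groups of urns appear in \cite{CLM}, for a nonlinear model with linear mean-field interaction. For two urns with power reinforcement, Qin \cite{Qin} showed that domination can fail for small $p>0$ and conjectured that the threshold is sharp. Xia \cite{Xia} proved this conjecture. That theorem concerns two urns only, and it does not say what happens at the threshold.

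The purpose of this paper is to remove both restrictions. We give a criterion for domination that holds for all $d$, $\alpha$ and $p$. It recovers Xia's sharp threshold and extends it to any number of urns when $\alpha\le2$. It also decides the critical case for two urns when $\alpha\le2$ or $\alpha\ge3$, with opposite answers in the two ranges.

One might expect a sharp threshold in general, since more interaction ought to favor agreement. We show that two is the only number of urns for which this is true for all exponents. With three or more urns, most urns may prefer red while black holds the overall majority. Such a state can be stable in a short window of values of $p$, separated from the other values at which domination fails.

The idea of reducing the equilibrium equations to a scalar function that is monotone in $p$ comes from \cite{Xia}, and Section~\ref{sec:small} develops a hyperbolic substitution used there for the limit $\alpha\downarrow1$. The stochastic-approximation setting is that of \cite{Ben,Qin}. We must also treat degenerate equilibria, so we prove the probabilistic statements directly. Convergence to one-sided stable points was shown in dimension one by Pemantle \cite{Pem91}. Nonconvergence to unstable equilibria is studied in \cite{Pem90,RT}, and for cooperative systems in \cite{BF}. The comparison of urn schemes with ordered drawing probabilities goes back to Hill, Lane and Sudderth \cite{HLS}.

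\section{Setting and main results}

Let $d\ge2$ and $\alpha>1$. Urn $i\in\{1,\dots,d\}$ contains $B_n(i)$ black and $R_n(i)$ red balls at time $n$, and $B_n^*$, $R_n^*$ are the totals over all urns. Initially no urn is empty and $B_0^*,R_0^*\ge1$. We assume
\[
 W(0)\ge0,\qquad W(n)>0\ \ (n\ge1),\qquad W(n)=n^\alpha\bigl(1+O(1/n)\bigr),
\]
which covers power and polynomial reinforcement. Fix $p\in[0,1]$ and write $q=1-p$. Given the history $\calG_n$, the urns independently receive one ball each, and the ball of urn $i$ is black with probability
\[
 p\,\frac{W(B_n^*)}{W(B_n^*)+W(R_n^*)}+q\,\frac{W(B_n(i))}{W(B_n(i))+W(R_n(i))}.
\]
We use the centered proportions and the domination event
\[
 U_n(i)=\frac{B_n(i)-R_n(i)}{B_n(i)+R_n(i)},\qquad
 \calD=\{U_n\to\one\}\cup\{U_n\to-\one\},\qquad \one=(1,\dots,1).
\]
Define
\[
 \calN=\{p\in[0,1]:\PP_p(\calD)<1\},\qquad
 p_{\alpha,d}=\sup\calN,\qquad
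 \widetilde p_{\alpha,d}=\inf\bigl([0,1]\setminus\calN\bigr).
\]
For $d=2$ these are the two critical parameters of \cite{Qin,Xia}. They coincide exactly when $\calN$ is an interval.

In centered coordinates the drawing rule is described by
\[
 H(v)=\frac{(1+v)^\alpha-(1-v)^\alpha}{(1+v)^\alpha+(1-v)^\alpha}=\tanh(\alpha\operatorname{arctanh}v).
\]
Let
\begin{equation}\label{eq:pad}
 \pad=1-\frac{y}{H(y)},\qquad\text{where $y\in(0,1)$ solves}\quad(\alpha-1)H(y)+yH'(y)=\alpha y.
\end{equation}
The solution exists and is unique by Lemma~\ref{lem:pi}. This is the anti-diagonal threshold of \cite{Xia}; for $\alpha=2$ it equals $1-1/\sqrt2$.

\begin{theorem}[Sharp thresholds]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Let $1<\alpha\le2$. If $d$ is even, then $\calN=[0,\pad)$. If $d$ is odd, then $\calN=[0,p_{\alpha,d}]$ and $p_{\alpha,d}<\pad$.
\item Let $d=2$. Then $\calN$ is an interval for every $\alpha>1$. If $\alpha\ge3$, then $\calN=[0,p_{\alpha,2}]$ and $p_{\alpha,2}>\pad$.
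\item For every $d$ and all sufficiently large $\alpha$, one has $\calN=[0,p_{\alpha,d}]$.
\end{enumerate}
\end{theorem}

The first assertion of (ii) is the sharpness theorem of \cite{Xia}.

\begin{theorem}[Re-entrance]\label{thm:re}\leavevmode
\begin{enumerate}
\item For every $d\ge3$ there is a nonempty open interval of exponents $\alpha$ on which $\widetilde p_{\alpha,d}<p_{\alpha,d}$.
\item Let $\alpha\ge3$. There are $p^*\in(0,\frac12)$, $\gamma\in(0,\frac13]$ and $c,C>0$, depending only on $\alpha$, such that for all large $d$ the set $\calN$ has at least $cd^\gamma$ connected components, and
\[
 0\le p^*-p_{\alpha,d}\le Cd^{-1},\qquad cd^{\gamma-1}\le p^*-\widetilde p_{\alpha,d}\le Cd^{\gamma-1}.
\]
If $\alpha\ge6$, one can take $\gamma=1/3$.
\end{enumerate}
\end{theorem}

Both theorems rest on the next one. It uses analytic functions $x_p,y_p,\theta_p$ on an interval $I_p$, which are defined in \eqref{eq:xy} and \eqref{eq:theta} below and do not depend on $d$. We call $z\in I_p$ an \emph{admissible root of level $k/d$} if $\theta_p(z)=k/d$ and $\theta_p$ is not decreasing on any neighborhood of $z$.

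\begin{theorem}[Possible limits]\label{thm:limits}
Let $d\ge2$, $\alpha>1$ and $p>0$. Then $U_n$ converges almost surely, and its limit takes finitely many values. If $p\ge1-1/\alpha$, then $\PP_p(\calD)=1$. If $p<1-1/\alpha$, a point other than $\pm\one$ is the limit with positive probability if and only if it has $k$ coordinates $y_p(z)$ and $d-k$ coordinates $x_p(z)$, where $1\le k\le d-1$ and $z$ is an admissible root of level $k/d$.
\end{theorem}

The two ranges $\alpha\le2$ and $\alpha\ge3$ include polynomial reinforcement of every degree at least two. For $2<\alpha<3$, Theorem~\ref{thm:limits} still gives an exact criterion, but we do not determine where one behavior changes into the other.

\section{The scalar function \texorpdfstring{$\theta_p$}{theta}}

The function $H$ is odd, increasing and $C^1$ on $[-1,1]$, with $H'(\pm1)=0$. It is analytic on $(-1,1)$. With $K(v)=\alpha H(v)-v$, differentiation gives
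\begin{equation}\label{eq:H}
 H'=\alpha\frac{1-H^2}{1-v^2},\qquad
 \frac{H''}{H'}=-\frac{2K}{1-v^2},\qquad
 \frac{H'''}{H'}=\frac{6K^2-2(\alpha^2-1)}{(1-v^2)^2}.
\end{equation}
On $(0,1)$ we have $H(v)>v$, so $H$ is strictly concave there. For $v=\tanh(r/2)>0$, put
\begin{equation}\label{eq:E}
 E(v):=\frac{vH'(v)}{H(v)}=\frac1{\rho(r)},\qquad \rho(r):=\frac{\sinh\alpha r}{\alpha\sinh r}.
\end{equation}
Since $\rho$ increases from $1$, the function $E$ decreases from $1$. The power series of $\alpha^{-1}\sinh\alpha r-\sinh r$ shows that $(\rho(r)-1)/(\alpha^2-1)$ increases with $\alpha$. Evaluating at $\alpha=2$ and $\alpha=3$ gives
\begin{equation}\label{eq:rho}
 \rho(r)-1\le\frac{\alpha^2-1}3(\cosh r-1)\quad(\alpha\le2),\qquad
 \rho(r)-1\ge\frac{\alpha^2-1}6\sinh^2r\quad(\alpha\ge3).
\end{equation}

Let $g(v)=v-qH(v)$ and assume $0<p<1-1/\alpha$. There is a unique $\tau\in(0,1)$ with $qH'(\tau)=1$. The function $g$ decreases on $[-\tau,\tau]$ and increases on the two remaining intervals. We have $g(1)=p$ and $g(\tau)=-M_p$, where
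\[
 M_p=\max_{0\le v\le1}\bigl(qH(v)-v\bigr).
\]
As $p$ runs through $(0,1-1/\alpha)$, $M_p$ decreases strictly to $0$. Let $\plow$ be the unique solution of $M_p=p$, and set
\[
 I_p=\{z\in(-1,1):p|H(z)|<M_p\}.
\]
These intervals shrink as $p$ grows. We have $I_p=(-1,1)$ for $p\le\plow$, while $I_p$ has compact closure in $(-1,1)$ for $p>\plow$. For $z\in I_p$, define $x=x_p(z)\in(-1,-\tau)$ and $y=y_p(z)\in(\tau,1)$ by
\begin{equation}\label{eq:xy}
 g(x)=g(y)=pH(z),
\end{equation}
and write $u=-x$. Finally, set
\begin{equation}\label{eq:theta}
 \theta=\theta_p(z)=\frac{z-x}{y-x},\qquad
 S=S_p(z)=pH'(z)\left(\frac{\theta}{g'(y)}+\frac{1-\theta}{g'(u)}\right).
\end{equation}
Thus $\theta$ is the fraction of urns that must sit at $y$, the others sitting at $x$, for the mean to be $z$. All these functions are analytic in $(\alpha,p,z)$, and $\theta_p(-z)=1-\theta_p(z)$. By this symmetry, it is enough to look for admissible roots with $z\ge0$. For such $z$,
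\begin{equation}\label{eq:order}
 \tau<u\le y,\qquad z<y,\qquad 0<g'(u)\le g'(y)<1.
\end{equation}
Here $z<y$ holds because either $z\le\tau$ or $g(z)<pH(z)=g(y)$. In particular $0<\theta<1$. Differentiating $z=\theta y+(1-\theta)x$ gives
\begin{equation}\label{eq:slope}
 \theta_p'(z)=\frac{1-S_p(z)}{y-x}.
\end{equation}

\begin{lemma}\label{lem:ends}
If $p\le\plow$, then $\theta_p$ tends to $0$ and $1$ at the left and right ends of $I_p$. If $p>\plow$, then $\theta_p'$ tends to $-\infty$ at both ends. In both cases $\theta_p$ takes each value in $(0,1)$ finitely often.
\end{lemma}

\begin{proof}
Consider the right end. In the first case $z,y\to1$ and $x<-\tau$. In the second case $g'(u)\to0$, while $y-z$ has a positive limit by the argument for \eqref{eq:order}. Hence $S\to\infty$. The last assertion follows by analyticity.
\end{proof}

Consequently, a root $z$ of level $k/d$ is admissible exactly when $\theta_p<k/d$ immediately to its left or $\theta_p>k/d$ immediately to its right. It is admissible if $\theta_p'(z)>0$, and it is not if $\theta_p'(z)<0$.

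We now relate $\theta_p$ to the drift of the process. For $w\in[-1,1]^d$ with mean $\bar w$, let
\[
 \Pi_i(w)=qH(w_i)+pH(\bar w),\qquad F(w)=\Pi(w)-w.
\]
For $p>0$, the matrix $D\Pi$ is symmetric with positive entries in the open cube. So the top eigenvalue $\lambda_+$ of $DF$ is simple and has a positive eigenvector.

Choose $k$ of the $d$ coordinates, and let $\Gamma(z)$ have the entry $y_p(z)$ in these and $x_p(z)$ in the others. The vector $\Gamma'(z)$ is positive, and
\begin{equation}\label{eq:Gamma}
 F(\Gamma(z))=p\Bigl(H\bigl(z+(y-x)(k/d-\theta_p(z))\bigr)-H(z)\Bigr)\one.
\end{equation}
So $F(\Gamma(z))$ is a multiple of $\one$ with the sign of $k/d-\theta_p(z)$.

\begin{lemma}\label{lem:equilibria}
Let $p>0$. The zero set of $F$ is the disjoint union of:
\begin{enumerate}
\item the isolated points $\pm\one$;
\item if $p<1-1/\alpha$, the finitely many points $\Gamma(z)$ with $\theta_p(z)=k/d$, $1\le k\le d-1$, at which $\lambda_+$ has the sign of $-\theta_p'(z)$;
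\item a compact subset of $(-1,1)^d$ with finitely many connected components, on which $\lambda_+>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equilibrium equations are $g(w_i)=pH(\bar w)$. If some $w_i=\pm1$, they force $w=\pm\one$, where $DF=-I$. An equilibrium with equal coordinates is $\pm\one$ or $0$, and $\lambda_+(0)=\alpha-1$. If $p\ge1-1/\alpha$, then $g$ is injective and there are no other equilibria.

Let $p<1-1/\alpha$. The equilibria with some $|w_i|\le\tau$ form a compact semianalytic subset of the open cube. Such a set has finitely many components \cite[Section~2]{BM}. On it $\partial_iF_i=-g'(w_i)+pH'(\bar w)/d>0$, so $\lambda_+>0$.

Every remaining equilibrium has coordinates of both signs, since $g$ is injective on each outer branch. It therefore equals $\Gamma(z)$ with $z=\bar w$ and $\theta_p(z)=k/d$. By \eqref{eq:Gamma}, $DF(\Gamma(z))\Gamma'(z)=-pH'(z)(y-x)\theta_p'(z)\one$. Taking the scalar product with the positive eigenvector gives the sign of $\lambda_+$.
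\end{proof}

\section{Limits of the process}

Fix $p>0$. Inequalities between vectors or matrices are entrywise. Extend $H$ by $\pm1$ outside $[-1,1]$. Then $\Pi$ is Lipschitz and order preserving on $\mathbb R^d$. Moreover $F=\nabla L$, where $L(w)=q\sum_iG(w_i)+dp\,G(\bar w)-|w|^2/2$ and $G'=H$.

Urn $i$ receives a black ball with probability $\frac12(1+\Pi_i(U_n))+O(1/n)$. Hence
\[
 U_{n+1}-U_n=\frac{F(U_n)+\xi_{n+1}}{n+1},
\]
where $\xi_{n+1}$ is a bounded martingale difference plus a term that is uniformly $O(1/n)$. Put
\[
 e_n=\sum_{j>n}\frac{\xi_j}j,\qquad V_n=U_n+e_n,\qquad
 \calQ_N=\{|e_n|\le n^{-1/3}\text{ for all }n\ge N\}.
\]
By Azuma's inequality, $\PP_p(\calQ_N\mid\calG_N)\to1$ uniformly as $N\to\infty$. In particular, some $\calQ_N$ occurs almost surely. On $\calQ_N$, for $n\ge N$,
\begin{equation}\label{eq:V}
 V_{n+1}-V_n=\frac{F(U_n)}{n+1}=\frac{F(V_n)+\eta_n}{n+1},\qquad|\eta_n|\le C_0n^{-1/3}.
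\end{equation}
Call $(b_n)_{n\ge N}$ an \emph{upper barrier} if
\[
 (n+1)(b_{n+1}-b_n)\ge F(b_n)+C_0n^{-1/3}\one.
\]
The map $w\mapsto w+F(w)/(n+1)$ preserves order. So on $\calQ_N$, the inequality $V_N\le b_N$ implies $V_n\le b_n$ for all $n\ge N$. Lower barriers are defined symmetrically.

\begin{lemma}\label{lem:limitset}
Almost surely, the limit set of $(U_n)$ lies in one connected component of $\{F=0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $L(V_{n+1})-L(V_n)\ge(|F(V_n)|^2-O(n^{-1/3}))/(n+1)$. Hence $\sum_n|F(V_n)|^2/n<\infty$. The increments of $F(V_n)$ are $O(1/n)$, so $F(V_n)\to0$. The limit set is connected because the increments of $U_n$ tend to zero.
\end{proof}

\begin{lemma}\label{lem:positive}
If $z$ is an admissible root of level $k/d$, then $\PP_p(U_n\to\Gamma(z))>0$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\theta_p<k/d$ immediately to the left of $z$. Take $\delta>0$ small, so that $\Gamma(z)$ is the only equilibrium in the box between $\Gamma(z-\delta)$ and $\Gamma(z+\delta)$. By \eqref{eq:Gamma}, the constant sequence $\Gamma(z-\delta)$ is a lower barrier for large $N$.

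If $\theta_p>k/d$ immediately to the right of $z$, the constant sequence $\Gamma(z+\delta)$ is an upper barrier. Otherwise $\theta_p'(z)=0$, and we take $b_n=\Gamma(z-n^{-1/4})$. Then $F(b_n)=O(n^{-1/2})$ and $(n+1)(b_{n+1}-b_n)\ge cn^{-1/4}\one$. So $(b_n)$ is an upper barrier for large $N$.

Since $p>0$, every finite sequence of draws has positive probability. Thus with positive probability $U_N$ is within $O(1/N)$ of $\Gamma(z-\delta/2)$ and $\calQ_N$ occurs. For large $N$, the sequence $V_n$ then stays between the barriers, and Lemma~\ref{lem:limitset} completes the proof.
\end{proof}

A root that is not admissible has either $\theta_p'(z)<0$, so that $\lambda_+>0$, or $\theta_p'(z)=0$. In the latter case we call $\Gamma(z)$ a \emph{degenerate saddle}.

\begin{lemma}\label{lem:rate}
Let $w^*=\Gamma(z)$ be a degenerate saddle. There is $\kappa>0$ such that $|U_n-w^*|=O(n^{-\kappa})$ almost surely on $\{U_n\to w^*\}$.
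\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, there is an odd $r$ such that $\pm F(\Gamma(z\pm\delta))\ge c\delta^r\one$ for small $\delta>0$. Put $\delta_N=N^{-1/(4r)}$. For large $N$, the constant sequence $\Gamma(z+\delta_N)$ is a lower barrier and $\Gamma(z-\delta_N)$ is an upper barrier. Convergence to $w^*$ therefore excludes both $V_N\ge\Gamma(z+\delta_N)$ and $V_N\le\Gamma(z-\delta_N)$, for all large $N$.

Write $V_n-w^*=s_nv+h_n$, where $v=\Gamma'(z)$ and $h_n\perp v$. Since $v$ is positive, we obtain $|s_n|\le C(|h_n|+\delta_n)$. The matrix $DF(w^*)$ annihilates $v$, and its other eigenvalues are at most $-2\lambda$ for some $\lambda>0$. Projecting \eqref{eq:V} onto $v^\perp$ gives, for large $n$,
\[
 |h_{n+1}|\le\Bigl(1-\frac{2\lambda}{n+1}\Bigr)|h_n|+C\,\frac{|V_n-w^*|^2+n^{-1/3}}{n+1}
 \le\Bigl(1-\frac{\lambda}{n+1}\Bigr)|h_n|+\frac{C'\delta_n}{n+1}.
\]
Hence any $\kappa<\min(\lambda,1/(4r))$ works.
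\end{proof}

\begin{lemma}\label{lem:zero}
Let $\calC$ be either a component of $\{F=0\}$ on which $\lambda_+>0$, or a degenerate saddle $\{w^*\}$. Then $\PP_p(\operatorname{dist}(U_n,\calC)\to0)=0$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: distinct points of $\calC$ are not comparable.}
Only the first case needs an argument. Fix $a\in\calC$ and let $\calC_a=\{b\in\calC:b\ge a,\ b\ne a\}$. For $b\in\calC_a$, all entries of $b-a=\Pi(b)-\Pi(a)$ are positive, so $\calC_a$ is open in $\calC$. It is also closed, unless it accumulates at $a$. Accumulation would give a nonzero vector $h\ge0$ with $DF(a)h=0$. This is impossible, because $h$ is not orthogonal to the positive eigenvector and $\lambda_+(a)>0$. By connectedness, $\calC_a$ is empty.

\smallskip\noindent\textbf{Step 2: a perturbed system.}
Let $O$ be a neighborhood of $\calC$ with closure in the open cube. On $O$, the drawing probabilities are bounded away from $0$ and $1$ at large times. Call a trajectory \emph{good} from time $N$ if it stays in $O$ from then on and approaches $\calC$. In the degenerate case, we also require the rate of Lemma~\ref{lem:rate}.

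Suppose that the lemma fails. By L\'evy's zero--one law, there are arbitrarily large $N$ and states at time $N$ from which $U$ is good with probability greater than $3/4$. From such a state start a second system $U'$, in which each probability of black is increased by $n^{-2/3}$ whenever $U_n'\in O$. The relative entropy of the two laws is $O(\sum_{n\ge N}n^{-4/3})$. By Pinsker's inequality, $U'$ is good with probability greater than $1/2$ if $N$ is large. Drive both systems by the same uniform variables. With positive probability both are good, and we work on that event.

The perturbation exceeds the $O(1/n)$ errors, and $\Pi$ preserves order. By induction, $\Delta_n:=B_n'-B_n\ge0$. The increments of $\Delta_n$ have entries in $\{0,1\}$ and conditional means
\[
 a_n\ge\tfrac12\bigl(\Pi(U_n')-\Pi(U_n)\bigr)+\tfrac12n^{-2/3}\one.
\]
Let $A_n=\sum_{N\le j<n}a_j$, so that $A_n\ge cn^{1/3}\one$ for large $n$. Each conditional variance is at most the conditional mean. The martingale strong law, applied up to the exit of either system from $O$, gives $\Delta_n(i)-A_n(i)=o(A_n(i)^{2/3})$. Therefore
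\[
 U_n'(i)-U_n(i)=\frac{2A_n(i)}n\bigl(1+O(n^{-1/9})\bigr).
\]
Since $U_n'\ge U_n$, Step 1 gives $U_n'-U_n\to0$. Hence $A_n=o(n)$.

\smallskip\noindent\textbf{Step 3: linear growth.}
Let $J_n$ be the average of $D\Pi$ over the segment from $U_n$ to $U_n'$. Then
\[
 A_{n+1}\ge A_n+\frac{1-O(n^{-1/9})}n\,J_nA_n.
\]
In the degenerate case, $J_n\ge(1-O(n^{-\kappa}))D\Pi(w^*)$. Taking the scalar product with the positive null vector $v$ of $DF(w^*)$ gives $v\cdot A_{n+1}\ge(1+n^{-1}-O(n^{-1-\kappa'}))\,v\cdot A_n$ for some $\kappa'>0$.

In the other case, $J_n\ge(1-o(1))D\Pi(V_n)$. Let $v_n$ be the positive unit eigenvector of $DF(V_n)$. By \eqref{eq:V}, $V_{n+1}-V_n=o(1/n)$, so $v_{n+1}\ge(1-o(1/n))v_n$. Since $\lambda_+$ is bounded away from zero near $\calC$, we get $v_{n+1}\cdot A_{n+1}\ge(1+n^{-1})\,v_n\cdot A_n$ for large $n$.

In both cases $|A_n|\ge cn$, which contradicts Step 2.
\end{proof}

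\begin{proof}[Proof of Theorem~\ref{thm:limits}]
By Lemmas~\ref{lem:equilibria} and \ref{lem:limitset}, the process approaches one of finitely many components of $\{F=0\}$. Lemma~\ref{lem:zero} excludes all of them except $\pm\one$ and the points $\Gamma(z)$ with $z$ admissible. By Lemma~\ref{lem:positive}, each of the latter is the limit with positive probability.
\end{proof}

We also have $0\in\calN$. Indeed, there are two distinct urns, one containing a red ball and the other a black ball. At $p=0$ they are independent. Since $\sum1/W(n)<\infty$, each has a positive probability of drawing only that color.

\section{Monotonicity in the interaction parameter}

The first assertion below is the counterpart of the monotonicity lemma of \cite{Xia}. The second shows that stability is also monotone in $p$.

\begin{lemma}\label{lem:mono}
Let $z\in I_p$ and $z\ge0$. If $z>0$, then $\partial_p\theta_p(z)<0$. If $S_p(z)\le1$, then $pH'(z)<1$ and $\partial_pS_p(z)>0$.
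\end{lemma}

\begin{proof}
Put $\sigma=H(z)$. From \eqref{eq:xy}, $y-\sigma=q(H(y)-\sigma)>0$ and $u+\sigma=q(H(u)+\sigma)$. Differentiating \eqref{eq:xy} in $p$ then gives
\[
 q\,\partial_py=-\frac{y-\sigma}{g'(y)}<0,\qquad q\,\partial_pu=-\frac{u+\sigma}{g'(u)}<0.
\]
Now differentiate $z=\theta y-(1-\theta)u$ and use \eqref{eq:order}:
\[
 -q(y+u)\,\partial_p\theta=\frac{(1-\theta)(u+\sigma)}{g'(u)}-\frac{\theta(y-\sigma)}{g'(y)}\ge\frac{\sigma-z}{g'(y)}.
\]
The right side is positive for $z>0$, and zero for $z=0$.

Suppose that $S\le1$. By \eqref{eq:order}, $pH'(z)\le g'(y)<1$. The change of $\theta$ contributes nonnegatively to $\partial_pS$, so it suffices to show that $p/g'(v)$ has a positive derivative in $p$ for $v=y$ and $v=u$. We have
\[
 g'(v)^2\,\partial_p\frac p{g'(v)}=1-H'(v)+pqH''(v)\,\partial_pv,
\]
and the last term is positive. For $v=y$, the inequality $pH'(y)<g'(y)$ says that $H'(y)<1$, which is enough.

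For $v=u$, we have $g(u)\le0$, so $g'(u)\le1-E(u)$. Since $E$ decreases, $1-E(u)\le u|H''(u)|/H'(u)$. Hence
\[
 pqH''(u)\,\partial_pu\ge\frac{pu|H''(u)|}{g'(u)}\ge pH'(u)>H'(u)-1,
\]
where the last inequality is $g'(u)>0$.
\end{proof}

\begin{lemma}\label{lem:pi}
There is an even function $\pi:(-1,1)\to(0,\frac12)$, analytic in $(\alpha,z)$, such that $z\in I_{\pi(z)}$ and $\theta_p'(z)$ is a positive analytic multiple of $\pi(z)-p$. Moreover:
\begin{enumerate}
\item $\pi(0)=\pad$;
\item for $p>\plow$, the set $\{\pi\ge p\}$ is a compact subset of $I_p$;
\item $p^*:=\sup\pi$ exceeds $\plow$ and is attained, at finitely many points;
\item $[0,\plow]\subset\calN\subset[0,p^*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\ge0$. The values of $p$ with $z\in I_p$ form an open interval starting at $0$. As $p\downarrow0$, we have $u,y\to1$ and $S\to0$. At the other end $g'(u)\to0$, while $1-\theta$ is positive and nondecreasing, so $S\to\infty$. By Lemma~\ref{lem:mono}, $S$ crosses $1$ exactly once, and does so transversally. This defines $\pi(z)$. The implicit function theorem and \eqref{eq:slope} give the analyticity assertions.

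Suppose that $p=\pi(z)\ge1/2$. Then $qH'(z)\le pH'(z)<1$, so $z>\tau$. This gives $pH(z)>qH(\tau)>M_p$, contradicting $z\in I_p$.

At $z=0$ we have $q=y/H(y)$, and $S=1$ reads $\alpha(1-y/H(y))=1-E(y)$. This is the equation in \eqref{eq:pad}. Its left side decreases and its right side increases in $y$, which proves (i). For (ii), note that $\pi(z)\ge p$ implies $z\in I_p$. By Lemma~\ref{lem:ends}, $\theta_{\plow}'$ is positive somewhere, so $p^*>\plow$. Then (iii) follows from (ii) and analyticity. For $0<p\le\plow$, the smallest root of level $1/d$ is admissible. For $p>p^*$, no root is admissible. This proves (iv).
\end{proof}

For $\beta\in[\frac12,1)$, define
\[
 \calA_\beta=\{p\in(0,1-1/\alpha):\theta_p(z)\ge\beta\text{ for some }z\in I_p,\ z>0\}.
\]

\begin{lemma}\label{lem:A}
Let $\beta=k/d\ge1/2$. Then $p\in\calA_\beta$ if and only if there is an admissible root $z\ge0$ of level at least $\beta$. The set $\calA_\beta$ is an interval with endpoints $0$ and $\bar p>\plow$. It contains $\bar p$ if $\beta>1/2$ or $\bar p>\pad$.
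\end{lemma}

\begin{proof}
Recall that $\theta_p(0)=1/2$, and let $p\in\calA_\beta$. If $\beta=1/2$ and $\theta_p>1/2$ immediately to the right of $0$, then $0$ is admissible. Otherwise the smallest positive root of level $\beta$ is admissible. The converse is immediate, since $\theta_p>1/2$ immediately to the right of $0$ when $0$ is admissible.

The set $\calA_\beta$ is downward closed by Lemma~\ref{lem:mono}. By Lemma~\ref{lem:ends}, $\theta_{\plow}(z)>\beta$ for some $z>0$. This persists for slightly larger $p$, so $\bar p>\plow$.

Let $p_n\uparrow\bar p$, with admissible roots $z_n\ge0$ of level $\beta$. Then $\pi(z_n)\ge p_n$. By Lemma~\ref{lem:pi}(ii), a subsequence converges to some $z\in I_{\bar p}$ with $\pi(z)\ge\bar p$ and $\theta_{\bar p}(z)=\beta$. Either hypothesis forces $z>0$.
\end{proof}

It remains to understand the positive roots of level below $1/2$. These are the states in which most urns prefer red although black has the overall majority.

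\section{Exponents at most two}\label{sec:small}

\begin{lemma}\label{lem:small}
Let $1<\alpha\le2$ and $z\in I_p$. If $z>0$ and $\theta_p(z)\le1/2$, then $\theta_p'(z)<0$.
\end{lemma}

\begin{proof}
We must show that $S>1$. Put $c=pH(z)$ and $Q=(y-u)/2$. The hypothesis gives $z\le Q<1/2$. Since $H'/H$ decreases and $g'(u)\le g'(y)$,
\begin{equation}\label{eq:Slower}
 S\ge\frac{E(Q)}2\,\frac cQ\left(\frac1{g'(y)}+\frac1{g'(u)}\right),\qquad\text{and also}\quad\frac cQ\le\frac{pH(Q)}Q\le p\alpha.
\end{equation}
Write $y=\tanh\frac{s+t}2$ and $u=\tanh\frac{s-t}2$ with $0<t<s$. Set
\begin{gather*}
 \eps=\alpha-1,\qquad\omega=\frac{\alpha^2-1}3=\frac{\eps(2+\eps)}3,\qquad a=\cosh s,\qquad b=\cosh t,\\
 \rho_s=\rho(s),\qquad\rho_t=\rho(t),\qquad D=\rho_s-\rho_t>0,\qquad N=\frac{\cosh\alpha s+\cosh\alpha t}{a+b}.
\end{gather*}
Then $Q=\sinh t/(a+b)$. From $g(y)=c=-g(u)$ and the addition formulas,
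\begin{equation}\label{eq:param}
 q=\frac N{\alpha\rho_s},\qquad\frac cQ=\frac D{\rho_s},\qquad qH'(u)=\frac{e^\ell}{\rho_s},\qquad qH'(y)=\frac{e^{-\ell}}{\rho_s},
\end{equation}
where
\begin{equation}\label{eq:ell}
 \ell=\log\frac{\cosh\frac{\alpha(s+t)}2\cosh\frac{s-t}2}{\cosh\frac{\alpha(s-t)}2\cosh\frac{s+t}2}
 =\int_1^\alpha\frac{s\sinh\beta t+t\sinh\beta s}{\cosh\beta s+\cosh\beta t}\,d\beta.
\end{equation}
In particular $e^\ell<\rho_s$. Let $J=\rho_t-\cosh\ell$, so that $D+J=\rho_s-\cosh\ell>0$. The first bound in \eqref{eq:Slower} becomes $S\ge E(Q)D(D+J)/((D+J)^2-\sinh^2\ell)$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
 \sinh^2\ell>(D+J)\bigl(J+(1-E(Q))D\bigr).
\end{equation}

We need three estimates. Since $r^{-1}\tanh r$ decreases, the integrand in \eqref{eq:ell} is at least $t\tanh\beta s$. Thus $\ell\ge\eps t\tanh s$. Next, $\log\rho_s$ is convex in $\alpha$, and it equals $0$ at $\alpha=1$ and $\log a$ at $\alpha=2$. So $e^\ell<\rho_s\le a^\eps$, and
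\begin{equation}\label{eq:tmax}
 t<T(s):=\coth s\,\log\cosh s.
\end{equation}
Both $T(s)$ and $s-T(s)$ increase, because $T'(s)=1-\log\cosh s/\sinh^2s$. Finally, \eqref{eq:E} and \eqref{eq:rho} give
\begin{equation}\label{eq:EQ}
 1-E(Q)\le\frac{2\omega Q^2}{1-(1-2\omega)Q^2}\le2\eps Q^2.
\end{equation}
The last step uses $(1-2\omega)Q^2\le(1-\eps)/3$.

\smallskip\noindent\textbf{Case 1: $a\le3$.}
With $m=\cosh\ell-1$, inequality \eqref{eq:goal} is equivalent to
\[
 m(\rho_s+1)>(\rho_s-1-m)\bigl(\rho_t-1+(1-E(Q))D\bigr).
\]
Hence it follows from
\begin{equation}\label{eq:case1}
 m\Bigl(1+\frac2{\rho_s-1}\Bigr)>\rho_t-1+(1-E(Q))(\rho_s-1).
\end{equation}
We have $Q^2(a-1)\le(b-1)/4$, since $4(a-1)(b+1)\le(a+b)^2$. By \eqref{eq:rho} and \eqref{eq:EQ}, the right side of \eqref{eq:case1} is at most $\omega(b-1)(1+\eps/2)$. The left side is at least
\[
 \frac{\eps^2t^2}2\Bigl(1-\frac1{a^2}\Bigr)\Bigl(1+\frac2{\omega(a-1)}\Bigr)
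 =\frac{\eps^2t^2}{2\omega}\Bigl(\omega+\frac2a+\frac{2-\omega}{a^2}\Bigr)\ge\frac{4\eps^2t^2(1+\omega)}{9\omega}.
\]
The ratio of these two bounds is
\[
 \frac{16(1+\omega)}{(2+\eps)^3}\cdot\frac{t^2}{2(\cosh t-1)}.
\]
The first factor decreases in $\eps\in(0,1]$, so it is at least $32/27$. By \eqref{eq:tmax}, $t<3\log3/\sqrt8<6/5$, so $2(\cosh t-1)/t^2<1.13<32/27$. This proves \eqref{eq:case1}.

\smallskip\noindent\textbf{Case 2: $a>3$.}
Now $s>7/4$, and \eqref{eq:tmax} gives $s-t>\operatorname{arccosh}3-6/5>1/2$. Consequently
\[
 a-b\ge2\sinh(s-\tfrac14)\sinh\tfrac14>1.
\]
The integrand in \eqref{eq:ell} is at least $t$ whenever $s\ge t\coth t+e^{-s}$. This condition holds here. Indeed, with $r=s-\frac12>\frac54$, we have $t\coth t\le r+2r/(e^{2r}-1)<r+\frac14$ and $e^{-s}<\frac14$. Thus $\ell\ge\eps t$.

By \eqref{eq:param}, the second bound in \eqref{eq:Slower} says that $N\le\eps\rho_s+\rho_t$. On the other hand,
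\[
 \cosh\alpha s=\alpha\rho_sa-\frac{\sinh\eps s}{\sinh s}\ge\alpha\rho_sa-\eps,
\]
and likewise for $t$. Substitution gives $D(a-\eps b)\le2\eps$. Hence $D\le2\eps\le(2/t)\sinh\eps t$.

Let $\phi(t)=\coth t-1/t$. This function is concave on $[0,\infty)$ and vanishes at $0$, so $\phi(\eps t)\ge\eps\phi(t)$. Therefore
\[
 J\le\rho_t-\cosh\eps t=\frac{\sinh\eps t}\alpha\bigl(\phi(t)-\eps\phi(\eps t)\bigr)\le(1-\eps)\phi(t)\sinh\eps t.
\]
Together with \eqref{eq:EQ}, this shows that the right side of \eqref{eq:goal}, divided by $\sinh^2\eps t$, is at most
\[
 (1-\eps)\Bigl(\frac2t+\phi(t)\Bigr)\phi(t)+\eps\Bigl(\frac2t+\phi(t)\Bigr)\frac{4Q^2}t.
\]
The coefficient of $1-\eps$ is $\coth^2t-t^{-2}<1$. Using $\sinh t/t\le(b+2)/3$ and $a+b>2b+1$, the coefficient of $\eps$ is
\[
 \frac4{(a+b)^2}\,\frac{\sinh t}t\Bigl(b+\frac{\sinh t}t\Bigr)\le\frac{8(b+2)}{9(2b+1)}<1.
\]
Since $\ell\ge\eps t$, this proves \eqref{eq:goal}.
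\end{proof}

\section{Exponents at least three}

\begin{lemma}\label{lem:cubic}
Let $\alpha\ge3$ and $p=\pad$. Then $\theta_p(z)=\frac12+cz^3+O(z^5)$ for some $c>0$. In particular $p^*>\pad$ and $\sup\calA_{1/2}>\pad$.
\end{lemma}

\begin{proof}
Let $Y$ be the inverse of $g$ on $(\tau,1)$, and put $\Omega=\alpha^2-1\ge8$. We have $Y'(0)=1/(p\alpha)$ and $H(z)=\alpha z(1-\Omega z^2/3+O(z^4))$. Therefore
\[
 (y_p-x_p)\bigl(\theta_p-\tfrac12\bigr)=z-\frac{Y(pH(z))-Y(-pH(z))}2=\frac{2\Omega-\Xi}6z^3+O(z^5),
\]
where $\Xi=Y'''(0)/Y'(0)^3=3(g''/g')^2-g'''/g'$ is evaluated at $y=Y(0)=\tanh(s/2)$. At this point $qH'(y)=E(y)$. With $\nu=qH'(y)/g'(y)=1/(\rho(s)-1)$, formula \eqref{eq:H} gives
\[
 \Xi=\frac\nu{(1-y^2)^2}\bigl((12\nu+6)K(y)^2-2\Omega\bigr).
\]
Inserting $H'(y)>\alpha(1-H(y))$ into \eqref{eq:pad} yields $y>1-1/\alpha\ge2/3$. Hence $K(y)^2\le(\alpha-\frac23)^2\le\Omega-\frac{23}9$. By \eqref{eq:rho} and $\sinh s=2y/(1-y^2)$,
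\[
 \frac\nu{(1-y^2)^2}\le\frac3{2\Omega y^2}\le\frac{27}{8\Omega},\qquad\text{and so}\quad\nu<\frac16.
\]
It follows that
\[
 \Xi\le\frac{27}{8\Omega}\Bigl(6\Omega-\frac{184}9\Bigr)=\frac{81}4-\frac{69}\Omega<2\Omega,
\]
because $2\Omega+69/\Omega\ge2\sqrt{138}>81/4$. So $\theta_p(z)>1/2$ and $\theta_p'(z)>0$ for small $z>0$. Both inequalities persist for slightly larger $p$.
\end{proof}

The next two lemmas use a consequence of \eqref{eq:H}, Lemma~\ref{lem:mono} and \eqref{eq:order}. If $z\ge0$ and $\theta_p'(z)\ge0$, then
\begin{equation}\label{eq:Hlarge}
 H(z)^2>1-\frac1{p\alpha},\qquad H(u)^2>1-\frac1{q\alpha}.
\end{equation}

\begin{lemma}\label{lem:large}
As $\alpha\to\infty$, we have $\theta_p(z)\to0$ uniformly over $p\in[\plow,\frac12)$ and $z\in I_p\cap[0,\alpha^{-1/2}]$ such that $z=\alpha^{-1/2}$ or $\theta_p'(z)\ge0$.
\end{lemma}

\begin{proof}
For fixed $p$ we have $M_p\to q$, so $\plow\to1/2$. In both cases $H(z)\to1$, either by $H(\alpha^{-1/2})\ge\tanh\sqrt\alpha$ or by \eqref{eq:Hlarge}. Hence $u<q-pH(z)\to0$ and $y>pH(z)\to1/2$. Now use $\theta=(z+u)/(y+u)$.
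\end{proof}

\begin{lemma}\label{lem:cusp}
Let $\alpha\ge6$. Then $\pi$ has exactly one maximizer $z^*$ in $[0,1)$, and $\pi''(z^*)<0$. The quantities $p^*$, $z^*$ and $\theta^*(\alpha):=\theta_{p^*}(z^*)$ are continuous in $\alpha$. Moreover,
\[
 \theta^*(6)>\frac13,\qquad\lim_{\alpha\to\infty}\theta^*(\alpha)=0.
\]
\end{lemma}

\begin{proof}
We have $H(1/5)\ge665/793$, so $M_{0.34}\ge0.66\cdot665/793-0.2>0.34$. Thus $0.34<\plow<p^*<1/2$. Let $P=\{v\in(0,1):H(v)^2>1/2\}$. By \eqref{eq:Hlarge}, every nonnegative maximizer of $\pi$ lies in the interval $P$. On $P$ we have $6K^2>3(\alpha-1)^2\ge2(\alpha^2-1)$, so $H'''>0$ there.

We claim that $\pi''(z)<0$ at every critical point $z\in P$ of $\pi$. Put $p=\pi(z)$ and freeze $\theta=\theta_p(z)$. Since $q>1/2$, \eqref{eq:Hlarge} gives $u,y\in P$. Let $X$ and $Y$ be the inverses of $g$ on its lower and upper branches, and let $Z$ be the inverse of $pH$. Consider
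\[
 \Psi=\theta Y+(1-\theta)X-Z=(Y-X)(\theta-\theta_p\circ Z).
\]
At the point $pH(z)$ we have $\Psi=\Psi'=\Psi''=0$, and $\Psi'''$ has the sign of $-\pi''(z)$. The inverse $\psi$ of a function $f$ satisfies $\psi'''=3\psi''^2/\psi'-(f'''\circ\psi)\,\psi'^4$. Here $g'''<0$ at $x$ and $y$, while $pH'''(z)>0$. Therefore
\[
 \Psi'''>3\left(\theta\frac{Y''^2}{Y'}+(1-\theta)\frac{X''^2}{X'}-\frac{Z''^2}{Z'}\right)\ge0.
\]
The last step is the Cauchy--Schwarz inequality, combined with $\Psi'=\Psi''=0$. This proves the claim. It follows that $\pi$ has exactly one critical point in $P$, and the implicit function theorem gives its continuity in $\alpha$.

The function $\theta_{p^*}$ is decreasing, so $\theta^*\le\theta_{p^*}(\min(z^*,\alpha^{-1/2}))$. This tends to $0$ by Lemma~\ref{lem:large}.

Finally, let $\alpha=6$, $p=p^*$, $z=z^*$, and suppose that $\theta^*\le1/3$. Then
\[
 z+u=\theta^*(y+u)=\theta^*q\bigl(H(y)+H(u)\bigr)<\tfrac23q<0.44.
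\]
Also, by the inequality between arithmetic and harmonic means,
\[
 1=S\ge pH'(z)\Bigl(\frac13+\frac2{3g'(u)}\Bigr)\ge\frac{pH'(z)}{1-\frac23qH'(u)}.
\]
Both $p$ and $\frac23q$ exceed $\frac13$, and $H'$ is convex and decreasing on $P$. Hence
\[
 1\ge\tfrac13\bigl(H'(z)+H'(u)\bigr)\ge\tfrac23H'(0.22).
\]
But with $r=(39/61)^6$ we have $H'(0.22)=24r/\bigl((1+r)^2(1-0.22^2)\bigr)=1.509\ldots>3/2$, a contradiction.
\end{proof}

\section{Proofs of the phase-transition theorems}

By Theorem~\ref{thm:limits}, a parameter $p>0$ belongs to $\calN$ exactly when there is an admissible root $z\ge0$ of some level $k/d$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) By Lemma~\ref{lem:small}, every admissible root $z\ge0$ has level at least $1/2$. Lemma~\ref{lem:A} gives $\calN=\{0\}\cup\calA_\beta$ with $\beta=\lceil d/2\rceil/d$.

We show that $\calA_{1/2}=(0,\pad)$. If $p<\pad$, then $\theta_p'(0)>0$, so $p\in\calA_{1/2}$. If $p>\pad$, then $\theta_p'(0)<0$. A smallest positive root of level $1/2$ would have $\theta_p'\ge0$, contrary to Lemma~\ref{lem:small}. So $p\notin\calA_{1/2}$. Finally, suppose that $\pad\in\calA_{1/2}$. Lemma~\ref{lem:small} then gives $\theta_{\pad}(z)>1/2$ for some $z>0$. This would persist for slightly larger $p$, which we have just excluded.

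This settles even $d$. For odd $d$, Lemma~\ref{lem:A} shows that $\calA_\beta$ contains its supremum, and $\calA_\beta\subset\calA_{1/2}$.

(ii) The only level is $1/2$, so $\calN=\{0\}\cup\calA_{1/2}$. Apply Lemmas~\ref{lem:A} and \ref{lem:cubic}.

(iii) Take $\alpha$ so large that all the values in Lemma~\ref{lem:large} are less than $1/d$. We claim that $p\in[\plow,\frac12)$ belongs to $\calN$ if and only if
\begin{equation}\label{eq:largecrit}
 \theta_p(z)\ge1/d\quad\text{for some }z\in I_p\text{ with }z>\alpha^{-1/2}.
\end{equation}
Indeed, by Lemma~\ref{lem:large} any nonnegative admissible root exceeds $\alpha^{-1/2}$. Conversely, under \eqref{eq:largecrit} the first root of level $1/d$ to the right of $\alpha^{-1/2}$ is admissible.

Condition \eqref{eq:largecrit} passes to smaller $p$ by Lemma~\ref{lem:mono}. Hence $\calN$ is an interval, by Lemma~\ref{lem:pi}(iv). Its supremum exceeds $\plow$ by Lemma~\ref{lem:A}. Let $p_n\uparrow p_{\alpha,d}$. By Lemma~\ref{lem:pi}(ii), nonnegative admissible roots for $p_n$ accumulate at some $z\in I_{p_{\alpha,d}}$ with $\theta'_{p_{\alpha,d}}(z)\ge0$ and $\theta_{p_{\alpha,d}}(z)\ge1/d$. Lemma~\ref{lem:large} gives $z>\alpha^{-1/2}$, so $p_{\alpha,d}$ satisfies \eqref{eq:largecrit}.
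\end{proof}

For the second theorem, the point is that near $p^*$ the increasing part of $\theta_p$ shrinks faster than it moves.

\begin{proof}[Proof of Theorem~\ref{thm:re}]
Let $\alpha\ge3$, and let $z_1,\dots,z_m$ be the maximizers of $\pi$ in $[0,1)$. They are positive by Lemma~\ref{lem:cubic}. Let $r\ge2$ be the largest order of vanishing of $p^*-\pi$ at these points, attained at $z_1$, and put $\gamma=1/(r+1)$. If $\alpha\ge6$, then $m=1$ and $r=2$ by Lemma~\ref{lem:cusp}.

For small $\delta>0$, the set $\{z\ge0:\pi(z)\ge p^*-\delta\}$ is a union of intervals $Z_j(\delta)\ni z_j$ of length $O(\delta^{1/r})$. The length of $Z_1(\delta)$ is of exact order $\delta^{1/r}$. Near $(p^*,z_j)$, Lemmas~\ref{lem:mono} and \ref{lem:pi} show that both $-\partial_p\theta_p(z)$ and $\theta_p'(z)/(\pi(z)-p)$ lie between positive constants. In particular,
\begin{equation}\label{eq:thin}
 |\theta_p(z)-\theta_p(z_j)|\le C\delta^{1+1/r}\qquad\text{for }p\in[p^*-\delta,p^*],\ z\in Z_j(\delta).
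\end{equation}
For these $p$, every nonnegative admissible root lies in some $Z_j(\delta)$. None of these constants depends on $d$.

\smallskip\noindent\textbf{Proof of (ii).}
Take $\delta=\kappa d^{\gamma-1}$ with a small constant $\kappa$, so that $\delta^{1+1/r}=\kappa^{1+1/r}/d$. Mark the points $p\in[p^*-\delta,p^*)$ at which $d\,\theta_p(z_1)$ is an integer. They belong to $\calN$, because $\theta_p'(z_1)>0$. For large $d$ there are of order $\kappa d^\gamma$ marked points, and consecutive ones are at distance of order $1/d$.

Between two consecutive marked points, each $\theta_p(z_j)$ varies by $O(1/d)$, and so comes near only boundedly many levels. By \eqref{eq:thin}, the part of $\calN$ between the two points is covered by boundedly many intervals of length $O(\kappa^{1+1/r}/d)$. For small $\kappa$ these cannot fill the gap. So distinct marked points lie in distinct components of $\calN$. This gives the bound on the number of components, together with
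\[
 p^*-O(1/d)\le p_{\alpha,d}\le p^*,\qquad\widetilde p_{\alpha,d}\le p^*-\delta+O(1/d).
\]

For the remaining bound, we claim that for every $p\in[\plow,p^*)$ the function $\theta_p$ increases by at least $c(p^*-p)^{1+1/r}$ over some interval on which $\theta_p'>0$. For $p$ near $p^*$, take the interval $Z_1((p^*-p)/2)$. For the other $p$, use $\theta_p'(z_1)>0$ and compactness. If the increase exceeds $1/d$, the interval contains an admissible root. Since $[0,\plow]\subset\calN$, we obtain $\widetilde p_{\alpha,d}\ge p^*-Cd^{\gamma-1}$.

\smallskip\noindent\textbf{Proof of (i).}
Fix $d\ge3$. By Lemma~\ref{lem:cusp}, there is a largest $\alpha_0>6$ with $\theta^*(\alpha_0)=1/d$, and $\theta^*(\alpha)<1/d$ for $\alpha>\alpha_0$.

At $\alpha=\alpha_0$, put $p_1=p^*-\delta$. The difference $\theta_{p_1}(z^*)-1/d$ is positive and of order $\delta$, while the error in \eqref{eq:thin} is $O(\delta^{3/2})$. So we can fix $\delta$ small enough that $p_1>\plow$ and
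\begin{equation}\label{eq:gap}
 \frac1d<\theta_{p_1}(z)<\frac2d\qquad\text{whenever }z\ge0\text{ and }\pi(z)\ge p_1.
\end{equation}
The sets $\{\pi\ge p_1\}$ stay in a compact subset of $(-1,1)$ for $\alpha$ near $\alpha_0$. Hence \eqref{eq:gap} and $p^*>p_1$ remain true for such $\alpha$, with the same $p_1$. In particular $p_1\notin\calN$.

Let $\alpha>\alpha_0$ be in this neighborhood. Then $\theta_{p_1}(z^*)>1/d>\theta_{p^*}(z^*)$, so $\theta_{p_2}(z^*)=1/d$ for some $p_2\in(p_1,p^*)$. Since $p_2<\pi(z^*)$, this root is admissible, and $p_2\in\calN$. We conclude that
\[
 \widetilde p_{\alpha,d}\le p_1<p_2\le p_{\alpha,d}.\qedhere
\]
\end{proof}

\end{document}
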